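\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hess}{Hess}

\title[Rolling convex bodies in $\R^n$]{ROLLING CONVEX BODIES IN $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which convex rigid bodies, rolling without slipping and twisting over a hyperplane in $\R^n$, $n\ge4$, admit a Chaplygin reducing multiplier. They are the bodies with a scalar mass tensor, the bodies of revolution, and a one-parameter family of ellipsoids attached to each mass tensor. For any mass tensor with distinct eigenvalues, the reduced inertial motion of these ellipsoids is Liouville integrable in the original time. For $n=3$ there is no such list: for any three distinct moments of inertia we construct analytic, non-ellipsoidal, Hamiltonizable bodies that depend on arbitrarily many parameters.
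\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a mechanical system with a configuration space $Q$, a Lagrangian $L$, and a nonintegrable distribution of constraints $\mathcal D\subset TQ$. Its motions are the curves tangent to $\mathcal D$ that obey the Lagrange--d'Alembert principle
\begin{equation}\label{LdA}
\mathcal E(L)(\delta q):=\sum_i\Big(\frac{d}{dt}\frac{\partial L}{\partial\dot q_i}-\frac{\partial L}{\partial q_i}\Big)\delta q_i=0,\qquad \delta q\in\mathcal D .
\end{equation}
If $\mathcal D$ is a connection on a principal bundle and $L$ is invariant under the structure group, one speaks of a Chaplygin system. It descends to the base, where \eqref{LdA} turns into the Euler--Lagrange equations with an extra force quadratic in the velocities, the J-K term (see \cite{BKMM, Koi}).

Chaplygin \cite{Ch} noticed that this force can sometimes be absorbed by a time substitution $d\tau=\nu\,dt$. The function $\nu$ on the base is called a \emph{reducing multiplier}, and the system is then said to be Hamiltonizable. On a $d$-dimensional base, a multiplier yields an invariant measure with the density $\nu^{d-1}$. For $d=2$, conversely, an invariant measure whose density is a function on the base yields a multiplier. For $d>2$ this is no longer so (e.g., see \cite{EKMR, FeJo, GM}).

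A basic mechanical example is a convex body rolling without slipping and twisting, known as \emph{rubber rolling} \cite{EKMR, KE}. For a body on a plane in $\R^3$, the cases with an invariant measure have been collected by Borisov, Mamaev, Bizyaev and Kazakov \cite{BK, BM, BMB}. As far as we know, all of them are bodies of revolution, bodies with a spherical inertia tensor, balanced balls, or ellipsoids with special mass distributions.

In higher dimensions, Hamiltonization has been obtained for the Veselova problem \cite{FeJo} and for balls rolling over a hyperplane \cite{Jo1, Jo2} or a sphere \cite{GJ, Jo3}. These results need special inertia operators. For the rubber ball of Jovanovi\'c \cite{Jo3} the operator is
\begin{equation}\label{spec}
\mathbb I(E_i\wedge E_j)=(a_ia_j-D)\,E_i\wedge E_j .
\end{equation}
On the other hand, the inertia operator of an actual mass distribution is $\mathbb I\omega=J\omega+\omega J$, where $J$ is the mass tensor. Fass\`o, Garc\'ia-Naranjo and Montaldi \cite{FGM} pointed out that, for $n\ge4$, the special operators are generally not of this form. With a physical operator, multipliers are known for certain axially symmetric rolling bodies \cite{GN1, GN2}, and the integrable cases found in \cite{FGM, GN3, Jo4} have a mass tensor with only two eigenvalues.

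These works leave two questions, which to our knowledge have remained open.

\begin{itemize}
\item[(A)] Which convex bodies in $\R^n$ admit a reducing multiplier? In particular, is the three-dimensional list complete?
\item[(B)] For $n\ge4$, is there a Hamiltonizable, or an integrable, rolling body whose mass tensor has no multiple eigenvalues?
\end{itemize}

We use the method of \cite{Jo3}: reduce the system to the sphere $S^{n-1}$, compute the J-K term, and tune the data of the problem until a time substitution absorbs that term. In \cite{Jo3} the shape is a ball and the inertia operator is tuned. Here the inertia operator stays physical and the unknown is the shape.

\subsection{Results and outline of the paper}
In Section 2 we reduce the rubber rolling of a convex body over a hyperplane (Proposition \ref{RED}). The J-K term turns out to be governed by the single function
\[
\rho(\gamma)=(J\gamma,\gamma)+mh(\gamma)^2,\qquad \gamma\in S^{n-1},
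\]
where $m$ is the mass and $h$ is the support function of the body.

In Section 3 we answer (A) for all $n\ge4$ (Theorem \ref{CLASS}). A multiplier exists exactly when $J$ is scalar, or the shape and $J$ have a common axis of revolution, or the body is one of the ellipsoids
\begin{equation}\label{ELL}
\sum_{i=1}^n\frac{x_i^2}{c-J_i}\le\frac1m,\qquad c>\max_i J_i,
\end{equation}
where $J=\diag(J_1,\dots,J_n)$. In Section 4 we prove that the reduced inertial motion of the ellipsoids \eqref{ELL} is Liouville integrable whenever the $J_i$ are distinct (Theorem \ref{INT}). Thus, the answer to (B) is positive in every dimension and for every such mass tensor.

Section 5 is devoted to $n=3$. There the existence of a multiplier is a single partial differential equation for $h$. For any distinct $J_1,J_2,J_3$ we construct global analytic solutions with arbitrarily many parameters (Theorem \ref{FAM}). So the three-dimensional list is incomplete, and adding finite-parameter families cannot complete it. We do not describe all solutions of this equation.

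\section{Convex body in $\R^n$}

\subsection{Kinematics}
Let $n\ge3$. We consider a compact convex body in $\R^n$ whose boundary is smooth and has positive curvature. The origin of the body frame is the mass center, an interior point of the body. The mass distribution enters only through the total mass $m$ and the positive definite \emph{mass tensor}
\[
J=\int \mathbf q\otimes\mathbf q\,dm(\mathbf q).
\]
Here $u\otimes v=uv^T$ and $u\wedge v=u\otimes v-v\otimes u$. No relation between $J$ and the shape is assumed.

By $P=\mathrm{Id}-\gamma\otimes\gamma$ we denote the projection to $T_\gamma S^{n-1}$. Gradients are taken in the round metric, which also identifies vectors and covectors on $S^{n-1}$. The shape is described by the support function $h\colon S^{n-1}\to(0,\infty)$, and positivity of the curvature means that $\Hess h+h\,\mathrm{Id}>0$. The boundary point with the outer normal $\gamma$ is
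\[
r=r(\gamma)=h\gamma+\nabla h,
\]
and $r$ is a diffeomorphism of $S^{n-1}$ onto the boundary.

Let $g\in SO(n)$ be the rotation matrix of the body, $X$ the position of its mass center, and $\Gamma$ the unit normal to the fixed hyperplane, pointing away from the body. Put
\[
\omega=g^{-1}\dot g,\qquad v=g^{-1}\dot X,\qquad \gamma=g^{-1}\Gamma .
\]
Then $\dot\gamma=-\omega\gamma$, and the contact point in the body frame is $r(\gamma)$. The absence of slipping and twisting means that $v+\omega r=0$ and $\omega\in\R^n\wedge\gamma$. Since $\dot h=(r,\dot\gamma)$, these constraints are equivalent to
\begin{equation}\label{CON}
\omega=\gamma\wedge\dot\gamma,\qquad v=h\dot\gamma-\dot h\gamma .
\end{equation}
They define a connection on the principal $SE(n-1)$-bundle
\[
SO(n)\times\R^{n-1}\to S^{n-1},\qquad (g,X)\mapsto\gamma .
\]
We allow an arbitrary potential $V(\gamma)$. For a heavy body, $V$ is proportional to $h$.

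\subsection{Dynamics and reduction to $TS^{n-1}$}
The mass tensor about the contact point is $M=J+m\,r\otimes r$. Its blocks with respect to $\R^n=\R\gamma\oplus T_\gamma S^{n-1}$ give
\begin{align}
\rho&=(M\gamma,\gamma)=(J\gamma,\gamma)+mh^2, \notag\\
w&=PM\gamma=PJ\gamma+mh\nabla h=\tfrac12\nabla\rho, \label{BLOCK}\\
G&=\rho\,\mathrm{Id}+PMP=\rho\,\mathrm{Id}+PJP+m\,\nabla h\otimes\nabla h . \notag
\end{align}
We regard $G$ as a symmetric positive definite operator on $T_\gamma S^{n-1}$.

A material point $\mathbf q$ has the velocity $v+\omega\mathbf q$ in the body frame. Integrating its square and using \eqref{CON}, we obtain the reduced Lagrangian
\begin{equation}\label{LRED}
L_{red}=\tfrac12\big(\rho|\dot\gamma|^2+(J\dot\gamma,\dot\gamma)+m\dot h^2\big)-V=\tfrac12(G\dot\gamma,\dot\gamma)-V .
\end{equation}

\begin{prop}\label{RED}
The reduced equations of motion on $TS^{n-1}$ are
\begin{equation}\label{REQ}
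\mathcal E(L_{red})(\zeta)=(w,\dot\gamma)(\dot\gamma,\zeta)-|\dot\gamma|^2(w,\zeta),\qquad \zeta\in T_\gamma S^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
The virtual displacement of the body that projects to $\zeta$ moves the point $\mathbf q$ by $\delta+\eta\mathbf q$, where $\eta=\gamma\wedge\zeta$ and $\delta=h\zeta-(\nabla h,\zeta)\gamma$. The acceleration of $\mathbf q$, written in the body frame, is $\dot v+\omega v+(\dot\omega+\omega^2)\mathbf q$. As $\int\mathbf q\,dm=0$, the d'Alembert principle reads
\[
m(\dot v+\omega v,\delta)+\int\big((\dot\omega+\omega^2)\mathbf q,\eta\mathbf q\big)\,dm+(\nabla V,\zeta)=0 .
\]
From \eqref{CON} and $\ddot\gamma=P\ddot\gamma-|\dot\gamma|^2\gamma$ we find
\[
\dot v+\omega v=hP\ddot\gamma+\dot h\dot\gamma-\ddot h\gamma,\qquad
\dot\omega=\gamma\wedge P\ddot\gamma,\qquad
\omega^2=-|\dot\gamma|^2\gamma\otimes\gamma-\dot\gamma\otimes\dot\gamma .
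\]
Hence the first two terms of the principle are
\begin{gather*}
mh^2(\ddot\gamma,\zeta)+mh\dot h(\dot\gamma,\zeta)+m\ddot h(\nabla h,\zeta),\\
(J\gamma,\gamma)(\ddot\gamma,\zeta)+(J\ddot\gamma,\zeta)+(J\gamma,\dot\gamma)(\dot\gamma,\zeta),
\end{gather*}
respectively, and the equation of motion is
\[
(\rho\ddot\gamma+J\ddot\gamma+m\ddot h\nabla h+\nabla V,\zeta)+(w,\dot\gamma)(\dot\gamma,\zeta)=0 .
\]
On the other hand, \eqref{LRED} and $\nabla\rho=2w$ give
\[
\mathcal E(L_{red})(\zeta)=(\rho\ddot\gamma+J\ddot\gamma+m\ddot h\nabla h+\nabla V,\zeta)+2(w,\dot\gamma)(\dot\gamma,\zeta)-|\dot\gamma|^2(w,\zeta).
\]
Subtracting the two relations, we get \eqref{REQ}.
\end{proof}

\begin{remark}
The right hand side of \eqref{REQ} is the J-K term. For a constant $h$, the equations agree with the reduced equations of \cite{Jo3} for $\epsilon=1$ and $\mathbb I\omega=J\omega+\omega J$.
\end{remark}

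\section{Hamiltonization of the reduced system}

\subsection{The reducing multiplier}
Let $\nu$ be a smooth positive function on $S^{n-1}$. Put
\[
d\tau=\nu\,dt,\qquad \gamma'=d\gamma/d\tau,\qquad L^*(\gamma',\gamma)=L_{red}(\nu\gamma',\gamma).
\]
As in \cite{Ch, FeJo, Jo3}, we call $\nu$ a \emph{reducing multiplier} if, in the time $\tau$, the equations \eqref{REQ} become the Euler--Lagrange equations of $L^*$. Equivalently, they become canonical Hamiltonian equations in $\gamma$ and the new momenta $\tilde p=\nu p$, where $p=G\dot\gamma$.

\begin{lem}\label{CRIT}
The function $\nu$ is a reducing multiplier if and only if the vector field $a=-\nabla\ln\nu$ satisfies
\begin{equation}\label{WEDGE}
w\wedge\xi=a\wedge G\xi\qquad\text{for all }\gamma\in S^{n-1},\ \xi\in T_\gamma S^{n-1}.
\end{equation}
This condition does not involve $V$, and it determines $\nu$ up to a constant factor.
\end{lem}

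\begin{proof}
In local coordinates,
\[
\frac{d}{d\tau}\frac{\partial L^*}{\partial\gamma'}=\dot p+\frac{\dot\nu}{\nu}\,p,\qquad
\frac{\partial L^*}{\partial\gamma}=\frac{\partial L_{red}}{\partial\gamma}+(G\dot\gamma,\dot\gamma)\frac{d\nu}{\nu}.
\]
So the Euler--Lagrange equations of $L^*$, written in the time $t$, are
\[
\mathcal E(L_{red})(\zeta)=(a,\dot\gamma)(G\dot\gamma,\zeta)-(G\dot\gamma,\dot\gamma)(a,\zeta).
\]
They coincide with \eqref{REQ} exactly when $b(\xi,\xi,\zeta)=0$ for all tangent vectors $\xi,\zeta$, where
\[
b(\xi,\eta,\zeta)=(w,\eta)(\xi,\zeta)-(w,\zeta)(\xi,\eta)-(a,\eta)(G\xi,\zeta)+(a,\zeta)(G\xi,\eta).
\]
The form $b$ is skew in its last two arguments, so this happens exactly when $b$ is totally skew. But the cyclic sum of $b$ vanishes, because $G$ is symmetric. Therefore the condition is $b=0$, which is \eqref{WEDGE}.

Finally, $G$ is invertible and $n-1\ge2$. Thus $a\wedge G\xi=0$ for all $\xi$ forces $a=0$, and \eqref{WEDGE} has at most one solution $a$.
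\end{proof}

\subsection{Classification for $n\ge4$}

\begin{thm}\label{CLASS}
Let $n\ge4$. The rolling of a convex body over a hyperplane without slipping and twisting admits a reducing multiplier if and only if at least one of the following holds.
\begin{itemize}
\item[(i)] $J=\kappa\,\mathrm{Id}$. The shape is arbitrary.
\item[(ii)] $J=\kappa\,\mathrm{Id}+\varkappa\,e\otimes e$ for a unit vector $e$, and $h$ depends only on $(e,\gamma)$.
\item[(iii)] $mh^2=c-(J\gamma,\gamma)$ for a constant $c$, that is, the body is an ellipsoid \eqref{ELL}.
\end{itemize}
Up to a constant factor, the multiplier is $\nu=(\rho+\kappa)^{-1/2}$ in the cases {\rm(i)} and {\rm(ii)}, and $\nu=1$ in the case {\rm(iii)}.
\end{thm}

\begin{proof}
\emph{Sufficiency.} In the case (iii), $\rho$ is constant. Then $w=0$, and \eqref{WEDGE} holds with $a=0$.

In the case (i), the vector $w$ and the image of $G-(\rho+\kappa)\mathrm{Id}$ lie in $\R\nabla h$, by \eqref{BLOCK}. In the case (ii), they lie in $\R Pe$. In both cases $w\wedge G\xi=(\rho+\kappa)\,w\wedge\xi$, so \eqref{WEDGE} holds with
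\[
a=\frac{w}{\rho+\kappa}=\tfrac12\nabla\ln(\rho+\kappa).
\]

\emph{Necessity.} Suppose that \eqref{WEDGE} holds, and let $U=\{\gamma\mid w(\gamma)\ne0\}$. If $U$ is empty, then $\rho$ is constant and we have (iii). So we assume that $U$ is nonempty and that $J$ is not scalar, and we prove (ii).

Let $\gamma\in U$. Then $a\ne0$. Taking the exterior product of \eqref{WEDGE} with $a$, we get $a\wedge w\wedge\xi=0$ for all $\xi$. The tangent space has dimension at least $3$, so $w=\beta a$ for a number $\beta\neq0$. Now \eqref{WEDGE} says that $a\wedge(G-\beta)\xi=0$ for all $\xi$. Thus the symmetric operator $G-\beta$ has its image in $\R w$, and it vanishes on
\[
E=\Span(\gamma,w)^\perp,\qquad \dim E=n-2 .
\]
For $\eta\in E$ we also have $(M\eta,\gamma)=(\eta,w)=0$. By \eqref{BLOCK}, it follows that $M\eta=\kappa\eta$ with $\kappa=\beta-\rho$, that is,
\begin{equation}\label{EIG}
(J-\kappa)\eta=-m(r,\eta)\,r,\qquad \eta\in E .
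\end{equation}
Since $\dim E\ge2$, some nonzero $\eta\in E$ is orthogonal to $r$. Therefore $\kappa$ is an eigenvalue of $J$.

For each eigenvalue $\kappa$ of $J$, let $\Pi_\kappa$ be the image of $J-\kappa$. These are finitely many proper subspaces of $\R^n$, and each meets the boundary of the body in a nowhere dense set. Hence the set $U'$ of those $\gamma\in U$ for which $r(\gamma)$ belongs to no $\Pi_\kappa$ is dense in $U$.

For $\gamma\in U'$, the left hand side of \eqref{EIG} lies in $\Pi_\kappa$ while $r$ does not, so both sides vanish. Thus $E$ is orthogonal to $r$ and to $\Pi_\kappa$:
\[
\Pi_\kappa\oplus\R r\subset\Span(\gamma,w).
\]
As $J$ is not scalar, $\Pi_\kappa$ is a line $\R e$, $|e|=1$, and $J=\kappa\,\mathrm{Id}+\varkappa\,e\otimes e$ with $\varkappa\ne0$. This line is determined by $J$, so it does not depend on $\gamma$. Moreover, the vectors $e$, $r$, $\gamma$ are coplanar, which means that
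\begin{equation}\label{MER}
Pe\wedge\nabla h=0 .
\end{equation}

By continuity, \eqref{MER} holds on $U$. Outside $U$ we have
\[
0=w=\varkappa(e,\gamma)Pe+mh\nabla h
\]
with $h>0$, so \eqref{MER} holds there too. Therefore $h$ is constant on each of the connected spheres $(e,\gamma)=const$, and we have (ii).
\end{proof}

\begin{remark}
The sufficiency part holds also for $n=3$, where we claim no novelty for it (see \cite{BM, BMB}). For a ball with a displaced mass center, the case (ii) is the rubber Routh sphere, Hamiltonized in \cite{GN2}. In the case (i) with $V=0$, the motion in the new time is the geodesic flow of the metric
\[
|d\gamma|^2+\frac{m\,dh^2}{2\kappa+mh^2}.
\]
\end{remark}

\begin{remark}
The case (iii) says that $M\gamma=c\gamma$: the normal at the contact point is always a principal axis of inertia about that point. For $n=3$ the ellipsoids \eqref{ELL} are confocal with the ellipsoid of gyration, and this property is the classical theorem of Binet. Their semiaxes $\sqrt{(c-J_i)/m}$ grow without bound with $c$. Consequently, any bounded mass distribution realizes the case (iii) once it is fixed inside a sufficiently large light shell of the form \eqref{ELL}.
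\end{remark}

\section{Integrability of the rolling ellipsoid}

\subsection{Sphero-conical coordinates}
We recall some standard facts (e.g., see \cite{Mo}). Let $A=\diag(\alpha_1,\dots,\alpha_n)$ have distinct entries. The eigenvalues $\lambda_1<\dots<\lambda_{n-1}$ of $PAP$ on $T_\gamma S^{n-1}$ are orthogonal coordinates on each open orthant of the sphere. They are the roots of the equation $\sum_i\gamma_i^2/(\alpha_i-\lambda)=0$, and
\begin{equation}\label{SC}
PAP\,\nabla\lambda_k=\lambda_k\nabla\lambda_k,\qquad
|\nabla\lambda_k|^2=-\frac{4\prod_i(\lambda_k-\alpha_i)}{\prod_{j\ne k}(\lambda_k-\lambda_j)} .
\end{equation}

\subsection{Separation of variables}
For the ellipsoid \eqref{ELL} we have $h^2=(B\gamma,\gamma)$, where $B=(c-J)/m$. Since $\rho=c$ and $\nabla h=PB\gamma/h$, the formula \eqref{BLOCK} gives
\[
G=2c\,\mathrm{Id}-mS,\qquad S=B-\frac{B\gamma\otimes B\gamma}{(B\gamma,\gamma)} .
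\]
Note that $S$ is symmetric and $S\gamma=0$. For $\xi\in T_\gamma S^{n-1}$, the vector $B^{-1}S\xi$ differs from $\xi$ by a multiple of $\gamma$. Hence $S$ is the inverse of $\Lambda=PB^{-1}P$ on $T_\gamma S^{n-1}$, and
\begin{equation}\label{GELL}
G=2c\,\mathrm{Id}-m\Lambda^{-1}.
\end{equation}

\begin{thm}\label{INT}
Let $n\ge3$, $V=0$, and let $J$ have distinct eigenvalues. The reduced motion of the ellipsoid \eqref{ELL}, in the original time, is the geodesic flow of the metric \eqref{GELL}. The coefficients $F_0,\dots,F_{n-2}$ of the polynomial
\[
\mathcal F(z)=\tfrac12\big(\adj(z-\Lambda)\,p,\;G^{-1}p\big)=\sum_{l=0}^{n-2}F_l\,z^l
\]
are analytic first integrals on $T^*S^{n-1}$, quadratic in the momenta, in involution, and independent almost everywhere. In particular, the regular common levels are unions of $(n-1)$-dimensional tori with quasi-periodic motion.
\end{thm}

\begin{proof}
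As $w=0$, the equations \eqref{REQ} are the geodesic equations of $G$. The Hamiltonian is $H=\frac12(p,G^{-1}p)=F_{n-2}$.

Take the sphero-conical coordinates of $A=B^{-1}$, so that $\alpha_i=m/(c-J_i)$, and let $p_k$ be the momenta conjugate to $\lambda_k$. The operators $\Lambda$ and $G$ are diagonal in the basis $\nabla\lambda_k$, with the eigenvalues $\lambda_k$ and $2c-m/\lambda_k>0$. By \eqref{SC},
\[
\mathcal F(z)=\frac12\sum_k\varphi(\lambda_k)\,p_k^2\prod_{j\ne k}\frac{z-\lambda_j}{\lambda_k-\lambda_j},\qquad
\varphi(\lambda)=-\frac{4\lambda\prod_i(\lambda-\alpha_i)}{2c\lambda-m}.
\]
Substituting $z=\lambda_k$, we get the separation relations
\[
\sum_l F_l\,\lambda_k^l=\tfrac12\varphi(\lambda_k)\,p_k^2,\qquad k=1,\dots,n-1 .
\]
Their differentials show that the form $\theta_k=\sum_l\lambda_k^l\,dF_l$ equals $\varphi(\lambda_k)p_k\,dp_k$ plus a multiple of $d\lambda_k$. So the Poisson tensor vanishes on every pair $\theta_j,\theta_k$, and these forms are independent wherever all $p_k\ne0$. The Vandermonde matrix $(\lambda_k^l)$ is invertible, hence the same is true for the differentials $dF_l$.

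The open orthants are dense, so $\{F_l,F_{l'}\}=0$ everywhere. The levels of $H$ are compact, and the last claim follows from the Liouville--Arnold theorem.
\end{proof}

\begin{remark}
For $n=3$, integrable rolling of ellipsoids with special mass distributions is discussed in \cite{BK, BMB}. The new part of Theorem \ref{INT} is $n\ge4$. Together with Theorem \ref{CLASS}, it shows that if $n\ge4$ and $J$ has distinct eigenvalues, then every Hamiltonizable body is an ellipsoid whose reduced inertial motion is integrable.
\end{remark}

\section{3--dimensional case}

\subsection{The equation for the shape}
For $n=3$ the tangent space is a plane, and
\[
a\wedge G\xi=\det G\cdot(G^{-1}a)\wedge\xi .
\]
Thus \eqref{WEDGE} always has the solution $a=Gw/\det G$. Since $S^2$ is simply connected, Lemma \ref{CRIT} says that a multiplier exists if and only if
\begin{equation}\label{THETA}
d\Theta=0,\qquad \Theta=\frac{(Gw,d\gamma)}{\det G}.
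\end{equation}

Fix $J=\diag(J_1,J_2,J_3)$ with distinct entries and a number $D>0$. We look for solutions of \eqref{THETA} close to the ball $mh^2=D$. Let $\lambda_1,\lambda_2$ be the sphero-conical coordinates of $A=J$. In this section we put
\[
c=\tr J+D,\qquad \mu_k=\frac1{c-\lambda_k},\qquad x=\mu_1+\mu_2,\qquad y=\mu_1\mu_2 .
\]
The trace and the determinant of $c-PJP$ on $T_\gamma S^2$ are
\begin{equation}\label{XY}
\frac xy=2c-\tr J+(J\gamma,\gamma),\qquad \frac1y=\det(c-J)\,\big((c-J)^{-1}\gamma,\gamma\big).
\end{equation}
Hence $x$ and $y>0$ are analytic on the whole sphere. They are coordinates on each open octant, and the functions $1$, $1/y$, $x/y$ span the same space as $\gamma_1^2,\gamma_2^2,\gamma_3^2$.

By \eqref{XY}, $\sqrt y$ is the multiplier of the rubber ball, that is, the multiplier of \cite{Jo3} for $\epsilon=1$. The purpose of these coordinates is that, once this multiplier is split off, the equation \eqref{THETA} has no singularities in the entire $(x,y)$-plane. We take the support function in the form
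\begin{equation}\label{SHAPE}
mh^2=D+F(x,y).
\end{equation}

\begin{lem}\label{PDE}
On the open octants, the condition \eqref{THETA} for the shape \eqref{SHAPE} is equivalent to
\begin{equation}\label{EQF}
\mathcal LF:=F_{xx}+xF_{xy}+yF_{yy}+2F_y=\frac{N}{(1+Z)^2}.
\end{equation}
Here $Z$ and $N$ are polynomials in $x,y$ and in the variables
\[
F,\ F_x,\ F_y,\ F_{xx},\ F_{xy},\ F_{yy}.
\]
With respect to the latter variables, all monomials of $Z$ have degree at least $1$, and all monomials of $N$ have degree at least $2$.
\end{lem}

\begin{proof}
Let $k'=3-k$ and $F_k=\partial F/\partial\mu_k=F_x+\mu_{k'}F_y$. We have $d\lambda_k=\mu_k^{-2}d\mu_k$ and $\rho=c+F-\lambda_1-\lambda_2$. Therefore
\[
2w=\sum_k(F_k-\mu_k^{-2})\nabla\mu_k,\qquad
G=G_0+\frac{\nabla F\otimes\nabla F}{4(D+F)},
\]
where $G_0=\rho\,\mathrm{Id}+PJP$ satisfies $G_0\nabla\mu_k=(F+\mu_{k'}^{-1})\nabla\mu_k$. The second formula in \eqref{SC} becomes
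\[
|\nabla\mu_k|^2=\frac{4y\,\mu_k\,\chi(\mu_k)}{\mu_{k'}-\mu_k},\qquad \chi(\mu)=\prod_{i=1}^3\big((c-J_i)\mu-1\big).
\]
Consequently, $(\adj(G_0)\nabla F,\nabla F)=4yQ_1$ and $(\nabla F,2w)=4Q_2$, where
\[
Q_1=\sum_k\frac{\chi(\mu_k)(1+\mu_kF)F_k^2}{\mu_{k'}-\mu_k},\qquad
Q_2=\sum_k\frac{\chi(\mu_k)F_k(y\mu_kF_k-\mu_{k'})}{\mu_{k'}-\mu_k}.
\]
Regard $F,F_x,F_y$ as independent variables. Each of the two sums is a polynomial antisymmetric in $\mu_1,\mu_2$, divided by $\mu_2-\mu_1$. So $Q_1$ and $Q_2$ are polynomials in $x,y,F,F_x,F_y$. Their monomials have degrees at least $2$ and $1$, respectively, in $F,F_x,F_y$.

Now we get
\begin{align*}
\Delta:=y\det G&=(1+\mu_1F)(1+\mu_2F)+\frac{y^2Q_1}{D+F},\\
2\Delta\,\Theta&=\sum_k(1+\mu_{k'}F)(\mu_kF_k-\mu_k^{-1})\,d\mu_k+\frac{yQ_2\,dF}{D+F}.
\end{align*}
Put $\Xi=2\Theta+dy/y$, so that $d\Xi=2\,d\Theta$. Since $dy/y=\sum_kd\mu_k/\mu_k$, the poles at $\mu_k=0$ cancel:
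\[
\Delta\,\Xi=\sum_k(1+\mu_{k'}F)(F+\mu_kF_k)\,d\mu_k+\frac{y(Q_1\,dy+Q_2\,dF)}{D+F}.
\]
Using $\sum_k\mu_k\,d\mu_k=x\,dx-dy$ and $\sum_k\mu_{k'}\,d\mu_k=dy$, we rewrite this as
\begin{equation}\label{XI}
\Delta\,\Xi=\Xi_1+F\,d(yF)+\frac{y(Q_1\,dy+Q_2\,dF)}{D+F},
\end{equation}
where
\[
\Xi_1=(F+xF_x+yF_y)\,dx-F_x\,dy .
\]

Define the polynomial $Z$ by
\[
D(1+Z)=(D+F)\Delta=(D+F)(1+xF+yF^2)+y^2Q_1 .
\]
It vanishes for $F=F_x=F_y=0$. By \eqref{XI}, the form $(1+Z)(\Xi-\Xi_1)$ has polynomial coefficients, all of whose monomials have degree at least $2$ in $F,F_x,F_y$. Differentiation in $x$ and $y$ preserves the degree in $F$ and its derivatives. Thus
\[
d(\Xi-\Xi_1)=\frac{N}{(1+Z)^{2}}\,dx\wedge dy
\]
with $N$ as in the statement. Finally, $d\Xi_1=-\mathcal LF\,dx\wedge dy$, which gives \eqref{EQF}.
\end{proof}

\begin{remark}
The linear equation $\mathcal LF=0$ reads
\[
\frac{\partial^2}{\partial\mu_1\partial\mu_2}\big((\mu_1-\mu_2)F\big)=0 .
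\]
It is the Bertrand--Darboux equation for separable potentials. The formula \eqref{XI} can be tested on two families. For a constant $F$ it gives $\Xi=d\ln\Delta$, and we recover the balls. For $F=const/y$ it gives $\Xi=0$, and by \eqref{XY} these bodies are ellipsoids.
\end{remark}

\subsection{Analytic families of Hamiltonizable bodies}
Let $\mathcal P_d$ be the $(2d+2)$-dimensional space of real polynomials
\[
f=f_0(y)+xf_1(y),\qquad \deg f_0,\ \deg f_1\le d .
\]

\begin{thm}\label{FAM}
Let $n=3$, let $J$ have distinct eigenvalues, and let $D>0$, $d\ge0$. There is a family of bodies $K_f$, depending analytically on $f$ in a neighborhood of zero in $\mathcal P_d$, with the following properties.
\begin{itemize}
\item[(i)] Each $K_f$ is convex, with an analytic boundary of positive curvature, and $K_0$ is the ball $mh^2=D$.
\item[(ii)] With the mass $m$, the mass center at the origin and the mass tensor $J$, the rolling of $K_f$ without slipping and twisting admits a reducing multiplier. In particular, the reduced flow has an invariant measure for every potential $V$.
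\item[(iii)] Different $f$ give different bodies, and $K_f$ is not an ellipsoid unless $f$ is constant.
\end{itemize}
\end{thm}

\begin{proof}
We solve the Cauchy problem for \eqref{EQF}, with the data on the line $x=0$, in a domain large enough to contain the image of the whole sphere. We use a Banach algebra of the kind employed in proofs of the Cauchy--Kovalevskaya and Goursat theorems (see \cite{Wa}).

\emph{Step 1. The algebra.} Put $T=8R^2$, and take $R$ so large that the compact image of $S^2$ under $(x,y)$ lies in the convex domain
\[
\Omega=\{|x|/R+|y|/T<1\}.
\]
Let $\mathfrak B$ be the Banach space of real power series $W=\sum W_{ij}x^iy^j$ with
\[
\|W\|=\sum_{i,j}|W_{ij}|\,\frac{i!\,j!}{(i+j)!}\,R^iT^j<\infty .
\]
The inequality
\[
\binom{i+i'}{i}\binom{j+j'}{j}\le\binom{i+j+i'+j'}{i+j}
\]
shows that $\mathfrak B$ is a Banach algebra. By the binomial formula, on $\Omega$ we have
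\[
|x|^i|y|^j\le\frac{i!\,j!}{(i+j)!}\,R^iT^j .
\]
So the elements of $\mathfrak B$ are analytic functions on $\Omega$, bounded by their norms.

Let $\mathcal I$ be the integration in $x$ from $0$, and let $\mathcal K=\mathcal I\partial_y$. Evaluating these operators on monomials, we find
\begin{equation}\label{NORM}
\|\mathcal I\|\le R,\qquad \|\mathcal K\|\le R/T,\qquad\text{while}\qquad \|x\|=R,\qquad \|y\|=T .
\end{equation}

\emph{Step 2. The solution.} We look for $F$ in the form $F=f+\mathcal I^2W$, where $f\in\mathcal P_d$ and $W\in\mathfrak B$. The function $\mathcal I^2W$ and its derivatives $\partial_x$, $\partial_y$, $\partial_x^2$, $\partial_x\partial_y$, $\partial_y^2$ are
\[
\mathcal I^2W,\quad \mathcal IW,\quad \mathcal I\mathcal KW,\quad W,\quad \mathcal KW,\quad \mathcal K^2W .
\]
Thus $F$ and all its derivatives of order at most two are bounded linear functions of $(f,W)$ with values in $\mathfrak B$. For small $(f,W)$ we have $\|Z\|<1$, so $1+Z$ is invertible in $\mathfrak B$. Therefore
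\[
\Psi(f,W)=\mathcal LF-N(1+Z)^{-2}
\]
is an analytic map from a neighborhood of zero in $\mathcal P_d\times\mathfrak B$ to $\mathfrak B$, and $\Psi(0,0)=0$.

By Lemma \ref{PDE}, the second term of $\Psi$ vanishes to the second order at the origin. Hence
\[
\partial_W\Psi(0,0)=\mathcal L\mathcal I^2=\mathrm{Id}+x\mathcal K+y\mathcal K^2+2\mathcal I\mathcal K .
\]
According to \eqref{NORM}, the sum of the last three terms has norm at most $4R^2/T=1/2$. So this operator is invertible. The implicit function theorem gives an analytic map $f\mapsto W(f)$ such that $W(0)=0$ and $\Psi(f,W(f))=0$. Then $F=f+\mathcal I^2W(f)$ is an analytic solution of \eqref{EQF} on $\Omega$.

\emph{Step 3. The bodies.} Define $h$ by \eqref{SHAPE}. It is analytic on $S^2$, and it tends to the constant $\sqrt{D/m}$ in the $C^2$ norm as $f\to0$. For small $f$ we therefore have $h>0$ and $\Hess h+h\,\mathrm{Id}>0$. So $h$ is the support function of a body $K_f$ as in (i).

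By Lemma \ref{PDE}, the form $d\Theta$ vanishes on the open octants, and by continuity it vanishes on $S^2$. This proves (ii).

The image of $S^2$ in $\Omega$ has interior points. Hence $h$ determines the analytic function $F$ on $\Omega$, and so it determines
\[
f=F(0,y)+xF_x(0,y).
\]
Finally, suppose that $K_f$ is an ellipsoid. It is symmetric with respect to the three coordinate planes, so $h^2$ is a linear combination of $\gamma_1^2,\gamma_2^2,\gamma_3^2$. By \eqref{XY},
\[
yF=c_0+c_1x+c_2y
\]
on an open set, and hence on $\Omega$. Setting $y=0$, we get $c_0=c_1=0$. Thus $F$ and $f$ are constant, which proves (iii).
\end{proof}

\begin{remark}
Since $\mathcal Lx=0$, the choice $f=\varepsilon x$ gives $W=O(\varepsilon^2)$. The simplest of the new bodies are therefore
\[
mh^2=D+\varepsilon\,\frac{2c-\tr J+(J\gamma,\gamma)}{\det(c-J)\,\big((c-J)^{-1}\gamma,\gamma\big)}+O(\varepsilon^2).
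\]
They are physically realizable: a mass distribution supported in the interior of the ball $K_0$ lies inside $K_f$ for all small $f$.
\end{remark}

\begin{remark}
We make no claim about the integrability of the bodies $K_f$. A description of all solutions of \eqref{THETA}, and the analogue of Theorem \ref{CLASS} for rolling over a sphere, are not obtained here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} I. A. Bizyaev, A. O. Kazakov, Integrability and stochastic behavior in some nonholonomic dynamics problems, \emph{Nelin. Dinam.} \textbf{9} (2013), 257--265 (Russian).

\bibitem{BKMM} A. M. Bloch, P. S. Krishnaprasad, J. E. Marsden, R. M. Murray, Nonholonomic mechanical systems with symmetry, \emph{Arch. Rational Mech. Anal.} \textbf{136} (1996), 21--99.

\bibitem{BM} A. V. Borisov, I. S. Mamaev, Conservation laws, hierarchy of dynamics and explicit integration of nonholonomic systems, \emph{Regul. Chaotic Dyn.} \textbf{13} (2008), 443--490.

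\bibitem{BMB} A. V. Borisov, I. S. Mamaev, I. A. Bizyaev, The hierarchy of dynamics of a rigid body rolling without slipping and spinning on a plane and a sphere, \emph{Regul. Chaotic Dyn.} \textbf{18} (2013), 277--328.

\bibitem{Ch} S. A. Chaplygin, On the theory of motion of nonholonomic systems. The reducing-multiplier theorem, \emph{Mat. Sb.} \textbf{28} (1911), 303--314 (Russian).

\bibitem{EKMR} K. Ehlers, J. Koiller, R. Montgomery, P. M. Rios, Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization, in: \emph{The breadth of symplectic and Poisson geometry}, Progr. Math. 232, Birkh\"auser, 2005, 75--120.

\bibitem{FGM} F. Fass\`o, L. C. Garc\'ia-Naranjo, J. Montaldi, Integrability and dynamics of the $n$-dimensional symmetric Veselova top, \emph{J. Nonlinear Sci.} \textbf{29} (2019), 1205--1246; arXiv:1804.09090.

\bibitem{FeJo} Yu. N. Fedorov, B. Jovanovi\'c, Nonholonomic LR systems as generalized Chaplygin systems with an invariant measure and flows on homogeneous spaces, \emph{J. Nonlinear Sci.} \textbf{14} (2004), 341--381.

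\bibitem{GJ} B. Gaji\'c, B. Jovanovi\'c, Nonholonomic connections, time reparametrizations, and integrability of the rolling ball over a sphere, \emph{Nonlinearity} \textbf{32} (2019), 1675--1694.

\bibitem{GN1} L. C. Garc\'ia-Naranjo, Generalisation of Chaplygin's reducing multiplier theorem with an application to multi-dimensional nonholonomic dynamics, \emph{J. Phys. A} \textbf{52} (2019), 205203.

\bibitem{GN2} L. C. Garc\'ia-Naranjo, Hamiltonisation, measure preservation and first integrals of the multi-dimensional rubber Routh sphere, \emph{Theor. Appl. Mech.} \textbf{46} (2019), 65--88.

\bibitem{GN3} L. C. Garc\'ia-Naranjo, Integrability of the $n$-dimensional axially symmetric Chaplygin sphere, \emph{Regul. Chaotic Dyn.} \textbf{24} (2019), 450--463; arXiv:1906.00261.

\bibitem{GM} L. C. Garc\'ia-Naranjo, J. C. Marrero, The geometry of nonholonomic Chaplygin systems revisited, \emph{Nonlinearity} \textbf{33} (2020), 1297--1341.

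\bibitem{Jo1} B. Jovanovi\'c, LR and L+R systems, \emph{J. Phys. A} \textbf{42} (2009), 225202.

\bibitem{Jo2} B. Jovanovi\'c, Hamiltonization and integrability of the Chaplygin sphere in $\R^n$, \emph{J. Nonlinear Sci.} \textbf{20} (2010), 569--593.

\bibitem{Jo3} B. Jovanovi\'c, Rolling balls over spheres in $\R^n$, \emph{Nonlinearity} \textbf{31} (2018).

\bibitem{Jo4} B. Jovanovi\'c, Note on a ball rolling over a sphere: integrable Chaplygin system with an invariant measure without Chaplygin Hamiltonization, \emph{Theor. Appl. Mech.} \textbf{46} (2019), 97--108.

\bibitem{Koi} J. Koiller, Reduction of some classical non-holonomic systems with symmetry, \emph{Arch. Rational Mech. Anal.} \textbf{118} (1992), 113--148.

\bibitem{KE} J. Koiller, K. Ehlers, Rubber rolling over a sphere, \emph{Regul. Chaotic Dyn.} \textbf{12} (2007), 127--152.

\bibitem{Mo} J. Moser, Various aspects of integrable Hamiltonian systems, in: \emph{Dynamical systems}, Progr. Math. 8, Birkh\"auser, 1980, 233--289.

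\bibitem{Wa} C. Wagschal, Le probl\`eme de Goursat non lin\'eaire, \emph{J. Math. Pures Appl.} \textbf{58} (1979), 309--337.

\end{thebibliography}

\end{document}
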